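\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\be}{\bm{e}}
\newcommand{\ff}{\bm{f}}
\newcommand{\p}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Le}{\mathcal{L}_\epsilon}
\newcommand{\half}{\tfrac12}

\numberwithin{equation}{section}
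\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[The slender body free boundary problem via reparameterization]{Well-posedness of the slender body free boundary problem via reparameterization invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ohm's local well-posedness theorem for a closed, inextensible elastic filament of radius $\epsilon$ in a 3D Stokes fluid. The original proof expands the slender body Neumann-to-Dirichlet (NtD) map about a straight cylinder. We work directly from the weak formulation, with two ingredients: (1) invariance under reparameterization expresses commutators of the NtD map with vector fields through shape derivatives, and (2) an operator with two bounded commutators in the energy space is bounded on H\"older spaces. The H\"older estimates for both the tension and the linearized evolution then reduce to the Lax--Milgram lemma. No symbol is computed and no layer potentials appear. The proof applies to every radius for which the initial tube is embedded.
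\end{abstract}

\maketitle

\tableofcontents

\setlength{\parskip}{4pt}

\section{Introduction}
An elastic loop that can bend but not stretch is placed in a Stokes fluid filling $\R^3$ and left to relax. In the model studied by Ohm \cite{Ohm25}, the loop is a tube of fixed radius $\epsilon>0$ around a centerline $\X(s,t)$, $s\in\T:=\R/\Z$, and the elastic force is prescribed only along this centerline.

We call a curve $\X\in C^2(\T;\R^3)$ \emph{admissible} if $\X_s$ never vanishes, the curvature is everywhere less than $1/\epsilon$, and the cross sections
\[
\{\X(s)+\bw \,:\, \bw\perp\X_s(s),\ \abs{\bw}\le\epsilon\}\,,\qquad s\in\T\,,
\]
are pairwise disjoint. Equivalently, $(s,\bw)\mapsto \X(s)+\bw$ is a $C^1$ embedding of the bundle of closed normal disks. Admissible curves need not have unit speed. The union of the cross sections is a solid torus, whose boundary and exterior we denote by $\Gamma$ and $\Omega$.

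Let $\E(\bu)=\frac12(\nabla\bu+\nabla\bu^{\rm T})$ and $\bm\sigma=2\E(\bu)-p{\bf I}$. The \emph{slender body free boundary problem} reads
\begin{equation}\label{eq:FBP}
\begin{gathered}
-\Delta\bu+\nabla p=0\,,\quad \div\bu=0\quad\text{in }\Omega(t)\,,\qquad \bu\to0\quad\text{as }\abs{\bx}\to\infty\,,\\
\int_0^{2\pi}(\bm\sigma\bm n)\,\mc J_\epsilon\,d\theta=-\X_{ssss}+(\tau\X_s)_s\,,\qquad
\bu\big|_{\Gamma(t)}=\X_t(s,t)\,,\qquad \abs{\X_s}=1\,.
\end{gathered}
\end{equation}
Here $\theta$ is the angle in a cross section, $\mc J_\epsilon\,d\theta\,ds$ is the area element of $\Gamma$, and the unit normal $\bm n$ points into the filament. The tension $\tau(s,t)$ is an unknown. Writing $\Le(\X)$ for the slender body Neumann-to-Dirichlet (NtD) map, which takes the force per cross section to the boundary velocity (see section \ref{subsec:NtD}), we obtain the curve evolution
\begin{equation}\label{eq:evolution}
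\X_t=-\Le(\X)\big[\X_{ssss}-(\tau\X_s)_s\big]\,,\qquad \abs{\X_s}=1\,,\qquad \X(\cdot,0)=\X^{\rm in}\,.
\end{equation}

Fix $0<\alpha<1$, and let $h^{k,\alpha}$ be the closure of $C^\infty(\T)$ in $C^{k,\alpha}(\T)$. We say that $\X\in C([0,T];h^{4,\alpha})$ is a \emph{solution} if each $\X(\cdot,t)$ is admissible and \eqref{eq:evolution} holds in distributions for some $\tau\in L^1(0,T;H^{1/2}(\T))$. With $\abs{s-s'}$ denoting distance on $\T$, set
\[
\abs{\X}_\star=\inf_{s\ne s'}\frac{\abs{\X(s)-\X(s')}}{\abs{s-s'}}\,.
\]

\begin{theorem}[Local well-posedness]\label{thm:main}
Let $\epsilon>0$, and let $\X^{\rm in}\in h^{4,\alpha}$ be admissible with $\abs{\X^{\rm in}_s}=1$. There is $T=T(\X^{\rm in},\epsilon)>0$ such that \eqref{eq:evolution} has exactly one solution in $C([0,T];h^{4,\alpha})$. Both $\X_t$ and $\tau$ belong to $C([0,T];h^{1,\alpha})$.

Moreover, if $M,m>0$ and $0<\epsilon<\epsilon_0:=m^2/M$, then every unit speed curve with
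\begin{equation}\label{eq:Mm}
\norm{\X}_{C^{4,\alpha}}<M\,,\qquad \abs{\X}_\star>m
\end{equation}
is admissible. If $\X^{\rm in}$ satisfies \eqref{eq:Mm}, then $T$ can be chosen so that the solution satisfies \eqref{eq:Mm} on $[0,T]$.
\end{theorem}

This contains \cite[Theorem 1.1]{Ohm25}, with an explicit $\epsilon_0$. The proof in \cite{Ohm25} starts from the Bessel function symbol of $\Le$ for a straight cylinder \cite{MO21} and from the decomposition theorem of \cite{Ohm24}, which compares a curved filament to the straight one. Some remainders in this decomposition are smoother than the main term, while others are only small in $\epsilon$. Both kinds, with their Lipschitz dependence on the curve, must be followed through the tension problem and the fixed point argument.

We use none of these results. The weak formulation shows that $\Le(\X):H^{-1/2}\to H^{1/2}$ is coercive and depends smoothly on $\X\in C^2$. Reparameterizing $\X$ does not change the fluid domain, and the infinitesimal form of this fact is
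\begin{equation}\label{eq:key}
[a\p_s,\Le(\X)]=d\Le(\X)(a\X_s)+\Le(\X)\,a_s\,,\qquad a\in C^\infty(\T;\R)\,,
\end{equation}
where $d$ is the derivative with respect to the curve and $a_s$ acts by multiplication. Each commutator therefore costs one derivative of $\X$, and a $C^4$ curve allows two. We show that two commutators are enough for H\"older bounds. Since commutator bounds pass to products and inverses, the tension and the resolvent of the linearized equation need only be constructed in the energy space. Finally, the $C^4$ norm is of lower order than the $C^{4,\alpha}$ norm, so the contraction comes from the smallness of $T$ alone.

The outside results that we use are classical and not specific to filaments. They are the Lax--Milgram lemma and its saddle point version, the Korn, trace and Bogovskii theorems, standard properties of Sobolev and H\"older spaces, and the abstract maximal regularity theorem of Da Prato and Grisvard. Our constants depend on $\epsilon$ in an unspecified way, so we do not recover the quantitative description of $\Le$ and $\tau$ as $\epsilon\to0$ given in \cite{Ohm24,Ohm25}.

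After discussing earlier work, we state the facts needed about $\Le$ and the tension in sections \ref{subsec:NtD} and \ref{subsec:inext}. Section \ref{sec:comm} derives H\"older bounds from commutator bounds. We apply this to the NtD map in section \ref{sec:NtD} and to the tension in section \ref{sec:TDP}. Theorem \ref{thm:main} is proved in section \ref{sec:evolution}.

\subsection{Related results and methods}
The map $\Le$ and its weak formulation are due to Mori, Ohm and Spirn \cite{MOS}. Its decomposition about the straight cylinder was obtained by Ohm, first for the Laplacian \cite{Ohm23} and then for the Stokes system \cite{Ohm24}. To our knowledge, \cite{Ohm25} contains the only previous proof of well-posedness for \eqref{eq:evolution}.

More is known for simpler couplings. Resistive force theory is treated in \cite{MO23,AO}. In \cite{Ohm26}, $\Le$ is replaced by an explicit operator built from the straight cylinder symbol, and its coercivity on $H^{-1/2}$ is used to prove global well-posedness in the energy space. For inextensible curves in a 2D fluid, see \cite{KLMR,GKM,Zhou}. Our equation for the tension is that of \cite{KLMR,GKM,Ohm25}, and the energy identity is used in \cite{Ohm25} to show that it has trivial kernel. Like \cite{Ohm25}, we exploit the fact that the constraint determines $\X_s\cdot\X_{ssss}$ in terms of lower derivatives.

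The method draws on several older ideas. Pseudodifferential operators were characterized through iterated commutators by Beals \cite{Beals} and, on compact manifolds, by Dunau \cite{Dunau} and Coifman and Meyer \cite{CM}; see \cite{Turunen} for the torus. Cordes \cite{Cordes} expressed such conditions as smoothness under a group action. Section \ref{sec:comm} is a finite-order version of this theory, and its H\"older estimate is akin to the molecular estimates of \cite{CW}. Commutators have been used to bound kernels associated with the classical Dirichlet-to-Neumann map in \cite{tEO}. Deducing regularity from a symmetry and smooth dependence on parameters is in the spirit of Angenent's parameter trick \cite{Angenent}. Pulling back to a fixed domain is the standard route to shape derivatives, as in \cite{Lannes}. Our way of removing the degeneracy caused by the constraint is analogous to DeTurck's trick \cite{DeTurck}.

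\subsection{The slender body NtD map}\label{subsec:NtD}
Let $\Lambda=(1-\p_s^2)^{1/2}$. We give $H^\mu=H^\mu(\T)$ the norm $\norm{u}_\mu=\norm{\Lambda^\mu u}_{L^2}$ and write $\ip{\cdot,\cdot}$ for the pairing of $H^{-\mu}$ with $H^\mu$. The same notation serves for scalar and vector functions, and spaces are complexified when necessary. The bounded operators from $E$ to $F$ are denoted by $\mc B(E,F)$, and \emph{smooth} means $C^\infty$ in the Fr\'echet sense. For $k\ge2$, let $\mc O_k$ be the set of admissible $C^k$ curves, with the $C^k$ topology. Constants in $\lesssim$ may depend on $\epsilon$, on the exponents, and on the curve under consideration.

Given $\X\in\mc O_2$, define
\[
\mc V(\X)=\big\{\bu\in L^6(\Omega;\R^3)\,:\,\nabla\bu\in L^2(\Omega),\ \bu|_\Gamma\text{ is independent of }\theta\big\}\,,
\]
and let $\Tr\bu$ denote $\bu|_\Gamma$ regarded as a function of $s$. Following \cite{MOS}, the flow driven by a force density $\ff(s)$ is the pair $(\bu,p)\in\mc V(\X)\times L^2(\Omega)$ such that
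\begin{equation}\label{eq:weak}
\int_\Omega\big(2\E(\bu):\E(\bw)-p\div\bw-q\div\bu\big)\,d\bx=\ip{\ff,\Tr\bw}
\end{equation}
for all $(\bw,q)\in\mc V(\X)\times L^2(\Omega)$. The NtD map is $\Le(\X)\ff:=\Tr\bu$. If $\X$ does not have unit speed, then $\ff$ is the force per unit of the parameter $s$.

\begin{proposition}[The NtD map in the energy space]\label{prop:energy}
The set $\mc O_2$ is open in $C^2$. For $\X\in\mc O_2$ and $\ff\in H^{-1/2}$, problem \eqref{eq:weak} has a unique solution. The operator $\Le(\X)$ is symmetric and satisfies
\begin{equation}\label{eq:coercive}
\norm{\ff}_{-1/2}^2\lesssim\ip{\ff,\Le(\X)\ff}\,,
\end{equation}
and the map $\Le:\mc O_2\to\mc B(H^{-1/2},H^{1/2})$ is smooth.
\end{proposition}

\subsection{Inextensibility and the tension}\label{subsec:inext}
The linearized constraint and its adjoint are
\[
\mc D\bv=\X_s\cdot\bv_s\,,\qquad \mc D^*\tau=-(\tau\X_s)_s\,.
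\]
In this notation \eqref{eq:evolution} says $\X_t=-\Le[\X_{ssss}+\mc D^*\tau]$, and inextensibility requires $\mc D\X_t=0$. The tension must therefore solve
\begin{equation}\label{eq:TDP}
\mc D\Le\mc D^*\tau=-\mc D\Le\ff
\end{equation}
with $\ff=\X_{ssss}$.

\begin{theorem}[Tension determination]\label{thm:TDP}
For $\X\in\mc O_4$ and $\ff\in H^{-1/2}$, equation \eqref{eq:TDP} has a unique solution $\tau=\mc T(\X)\ff\in H^{1/2}$. The operator $\mc T$ and the constrained NtD map
\[
\mc P:=\Le(I+\mc D^*\mc T)
\]
are smooth as maps from $\mc O_4$ to $\mc B(h^{0,\alpha},h^{1,\alpha})$.
\end{theorem}

\section{Commutators and H\"older bounds}\label{sec:comm}
This section concerns general operators on $\T$. We write $z=e^{2\pi is}$ and $J=1+\p_s$. The operator $J$ is an isometry of $H^{\mu+1}$ onto $H^\mu$, and an isomorphism of $h^{j+1,\beta}$ onto $h^{j,\beta}$ for $j\ge0$ and $0<\beta<1$.

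\subsection{A class of operators}
Let $\Psi_0(\mu,\nu)=\mc B(H^\mu,H^\nu)$. For $k\ge1$, let $\Psi_k(\mu,\nu)$ consist of those $A\in\Psi_0(\mu,\nu)$ for which $[\p_s,A]$ and $[z\p_s,A]$, defined on smooth functions, extend to elements of $\Psi_{k-1}(\mu,\nu)$. The map
\begin{equation}\label{eq:graph}
A\mapsto\big(A,\,[\p_s,A],\,[z\p_s,A]\big)
\end{equation}
identifies $\Psi_k$ with a closed subspace of $\Psi_0\times\Psi_{k-1}\times\Psi_{k-1}$. With the induced norm, $\Psi_k$ is a Banach space, continuously embedded in $\Psi_{k-1}$.

\begin{lemma}[Calculus]\label{lem:calculus}
The following hold for every $k\ge0$.
\begin{enumerate}
\item[(a)] Composition is a bounded bilinear map $\Psi_k(\nu,\nu')\times\Psi_k(\mu,\nu)\to\Psi_k(\mu,\nu')$.
\item[(b)] If $A\in\Psi_k(\mu,\nu)$ is an isomorphism of $H^\mu$ onto $H^\nu$, then $A^{-1}\in\Psi_k(\nu,\mu)$, with norm bounded in terms of $\norm{A}_{\Psi_k}$ and $\norm{A^{-1}}_{\Psi_0}$. Inversion is smooth on the set of such $A$.
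\item[(c)] Multiplication by $a\in C^{k+1}$ lies in $\Psi_k(\mu,\mu)$ for $\abs\mu\le1$, with norm $\lesssim\norm{a}_{C^{k+1}}$. Multiplication by a smooth function lies in every $\Psi_k(\mu,\mu)$.
\item[(d)] If $\abs{b^{(\ell)}(\xi)}\le c_\ell(1+\abs\xi)^{\mu-\nu-\ell}$ on $\R$ for all $\ell\ge0$, then the Fourier multiplier $\Op(b):z^n\mapsto b(n)z^n$ lies in $\Psi_k(\mu,\nu)$, with norm bounded in terms of $c_0,\dots,c_k$.
\item[(e)] If $A\in\Psi_k(\mu,\nu)$ and $\abs r\le k$, then $\norm{Au}_{\nu+r}\lesssim\norm{A}_{\Psi_k}\norm{u}_{\mu+r}$ for smooth $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $k=0$ is standard, and we use induction. Let $k\ge1$, $A\in\Psi_k(\mu,\nu)$ and $V\in\{\p_s,z\p_s\}$. By density, $VAu=AVu+[V,A]u$ for all $u\in H^{\mu+1}$. In particular, for $\rho>0$,
\[
(\rho+\p_s)Au=\big(A+[\p_s,A](\rho+\p_s)^{-1}\big)(\rho+\p_s)u\,.
\]
Thus $A$ maps $H^{\mu+1}$ into $H^{\nu+1}$. If $A$ is invertible, this map is onto: take $\rho$ large and note that $(\rho+\p_s)^{-1}$ has norm $1/\rho$ on $H^\mu$. These facts justify the identities
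\[
[V,BA]=[V,B]A+B[V,A]\,,\qquad [V,A^{-1}]=-A^{-1}[V,A]A^{-1}
\]
on smooth functions, which give (a) and the bound in (b). Smoothness of inversion then follows from the Neumann series.

Part (c) follows from $[V,a]=Va$, where the right side acts by multiplication. For (d), we have $[\p_s,\Op(b)]=0$ and $[z\p_s,\Op(b)]=z\Op(\wt b)$, where $\wt b(\xi)=2\pi i\xi\,(b(\xi)-b(\xi+1))$ obeys bounds of the same form as $b$. Finally, the operators
\[
JAJ^{-1}=A+[\p_s,A]J^{-1}\,,\qquad J^{-1}AJ=A-J^{-1}[\p_s,A]
\]
lie in $\Psi_{k-1}(\mu,\nu)$. This gives (e) for integer $r$, and interpolation gives the rest.
\end{proof}

\subsection{From Sobolev to H\"older spaces}

\begin{proposition}[Two commutators suffice]\label{prop:holder}
For integers $j,k\ge0$ and $0<\beta<1$, the space $\Psi_2(j-\half,k-\half)$ embeds continuously in $\mc B(h^{j,\beta},h^{k,\beta})$.
\end{proposition}

\begin{proof}
Replacing $A$ by $J^{k-1}AJ^{1-j}$, we may assume that $j=k=1$ and that $A$ has norm at most one in $\Psi_2(\half,\half)$. The commutator $C=[z,A]$ satisfies
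\[
JC=(1+2\pi i)C+[z\p_s,A]-[\p_s,A]z\in\Psi_1(\half,\half)\,.
\]
By Lemma \ref{lem:calculus}(e), we therefore have
\begin{equation}\label{eq:AC}
\norm{Au}_r\lesssim\norm{u}_r\quad(0\le r\le\tfrac52)\,,\qquad
\norm{Cu}_{r+1}\lesssim\norm{u}_r\quad(0\le r\le\tfrac32)\,.
\end{equation}

Fix $\gamma\in(\beta,1)$. Suppose first that $f$ is smooth and that $\norm{\p_s^\ell f}_{L^\infty}\le N^\ell$ for $0\le\ell\le3$ and some $N\ge1$. We claim that, uniformly in $N$ and $s,s_0\in\T$,
\begin{equation}\label{eq:one_scale}
\abs{(Af)_s(s)-(Af)_s(s_0)}\lesssim N\min\{1,(N\abs{s-s_0})^\gamma\}\,.
\end{equation}
To localize near $s_0$, set $\zeta=(1+N^{-1})z(s_0)$ and $u=f/(z-\zeta)$. Since $\abs{z-\zeta}\ge N^{-1}$, we have $\abs{\p_s^\ell u}\lesssim N^\ell\abs{z-\zeta}^{-1}$ for $\ell\le3$. Also $\int_\T\abs{z-\zeta}^{-2}ds=(\abs\zeta^2-1)^{-1}\le N$, so by interpolation
\[
\norm{u}_r\lesssim N^{r+1/2}\,,\qquad 0\le r\le3\,.
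\]
Differentiating $Af=(z-\zeta)Au-Cu$ gives
\begin{equation}\label{eq:three_terms}
(Af)_s=z_s\,\phi_1+N(z-\zeta)\,\phi_2-\phi_3\,,\qquad
\phi_1=Au\,,\quad\phi_2=N^{-1}(Au)_s\,,\quad\phi_3=(Cu)_s\,.
\end{equation}
By \eqref{eq:AC}, each $\phi\in\{\phi_1,\phi_2,\phi_3\}$ obeys $\norm{\phi}_r\lesssim N^{r+1/2}$ for $0\le r\le\frac32$. The Sobolev inequalities yield
\[
\norm{\phi}_{L^\infty}\lesssim\norm{\phi}_0^{1/2}\norm{\phi}_1^{1/2}\lesssim N\,,\qquad
\norm{\phi}_{C^{0,\gamma}}\lesssim\norm{\phi}_{\gamma+1/2}\lesssim N^{1+\gamma}\,.
\]
On the interval $\abs{s-s_0}\le N^{-1}$, the coefficients $z_s$ and $N(z-\zeta)$ in \eqref{eq:three_terms} are $O(1)$ and have Lipschitz constant $O(N)$. This proves \eqref{eq:one_scale} on that interval. It also shows that $\abs{(Af)_s(s_0)}\lesssim N$. As $s_0$ is arbitrary, \eqref{eq:one_scale} follows for all $s$.

Now let $\norm{f}_{C^{1,\beta}}\le1$. Its Littlewood--Paley decomposition $f=\sum_{n\ge0}f_n$ converges in $H^1$ and satisfies $\norm{\p_s^\ell f_n}_{L^\infty}\lesssim2^{n(\ell-1-\beta)}$. Applying \eqref{eq:one_scale} to each piece with $N=2^n$, we find
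\[
\abs{(Af)_s(s)-(Af)_s(s_0)}\lesssim\sum_{n\ge0}2^{-n\beta}\min\{1,(2^n\abs{s-s_0})^\gamma\}\lesssim\abs{s-s_0}^\beta\,.
\]
Together with $\norm{Af}_1\lesssim1$, this shows that $A$ is bounded on $C^{1,\beta}$. Since $\beta$ was arbitrary, $A$ also maps smooth functions into $C^{1,\gamma}\subset h^{1,\beta}$. Hence it preserves $h^{1,\beta}$.
\end{proof}

\section{The NtD map about a curved filament}\label{sec:NtD}

\subsection{Proof of Proposition \ref{prop:energy}}
For $\X\in\mc O_2$, the fluid region $\Omega$ is an exterior domain with $C^1$ boundary. We use three classical facts about $D^{1,2}=\{\bu\in L^6(\Omega):\nabla\bu\in L^2(\Omega)\}$ on such a domain:
\begin{enumerate}
\item[(i)] the trace is a bounded map of $D^{1,2}$ onto $H^{1/2}(\Gamma)$;
\item[(ii)] the divergence maps $\{\bu\in D^{1,2}:\bu|_\Gamma=0\}$ onto $L^2(\Omega)$;
\item[(iii)] $\norm{\bu}_{L^6}+\norm{\nabla\bu}_{L^2}\lesssim\norm{\E(\bu)}_{L^2}$ for $\bu\in D^{1,2}$.
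\end{enumerate}
For (i) and (ii), see \cite[Chapter II and section III.3]{Galdi}. To obtain (iii), take a large ball $B$ and use Korn's inequality on $\Omega\cap B$ to find an infinitesimal rigid motion $\bm\rho$ with $\norm{\bu-\bm\rho}_{H^1(\Omega\cap B)}\lesssim\norm{\E(\bu)}_{L^2}$. Extend $\bu-\bm\rho$ into the filament, add back $\bm\rho$, and apply the Korn and Sobolev inequalities on $\R^3$.

\emph{Solvability and coercivity.} A $C^1$ normal frame gives $C^1$ coordinates $(s,\theta)$ on $\Gamma$, so the $H^{1/2}(\Gamma)$ and $H^{1/2}(\T)$ norms are equivalent on functions of $s$ alone. Thus $\mc V=\mc V(\X)$ is a Hilbert space with norm $\norm{\E(\bu)}_{L^2}$, and $\Tr:\mc V\to H^{1/2}$ is bounded and onto. By (ii), $\div:\mc V\to L^2(\Omega)$ is onto. A coercive form with a surjective constraint gives an invertible saddle point problem \cite{Brezzi}. That is, the left side of \eqref{eq:weak} defines an isomorphism $\mc S(\X)$ of $\mc V\times L^2(\Omega)$ onto its dual. Letting $\Tr$ act on the first factor, we have
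\begin{equation}\label{eq:L_formula}
\Le(\X)=\Tr\,\mc S(\X)^{-1}\Tr^*\in\mc B(H^{-1/2},H^{1/2})\,,
\end{equation}
which is symmetric because $\mc S(\X)$ is.

Testing \eqref{eq:weak} with $\bu$ gives $\ip{\ff,\Le\ff}=2\norm{\E(\bu)}_{L^2}^2$. By (i), (ii) and the open mapping theorem, every $\bv\in H^{1/2}$ equals $\Tr\bw$ for a divergence free $\bw\in\mc V$ with $\norm{\E(\bw)}_{L^2}\lesssim\norm{\bv}_{1/2}$. Testing with this $\bw$ gives $\abs{\ip{\ff,\bv}}\lesssim\norm{\E(\bu)}_{L^2}\norm{\bv}_{1/2}$, which proves \eqref{eq:coercive}.

\emph{Dependence on the curve.} Fix $\X^0\in\mc O_2$, with unit tangent $\be^0$. By the inverse function theorem and compactness, $\bx=\X^0(s)+\bw$ with $\bw\perp\be^0(s)$ defines $C^1$ coordinates on a tube $\abs\bw<\epsilon'$ for some $\epsilon'>\epsilon$. Choose a smooth cutoff $\chi$ equal to $1$ on $[0,\epsilon]$ and supported in $[0,\epsilon')$. For $\X$ near $\X^0$ in $C^2$, with unit tangent $\be$, define
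\[
\Theta_{\X}(\bx)=\bx+\chi(\abs\bw)\Big(\X(s)-\X^0(s)-\frac{\bw\cdot\be(s)}{1+\be^0(s)\cdot\be(s)}\big(\be^0(s)+\be(s)\big)\Big)
\]
in this tube, and $\Theta_{\X}(\bx)=\bx$ outside. Since $\X\mapsto\be$ is smooth from $C^2$ to $C^1$, the map $\X\mapsto\Theta_{\X}-{\rm id}$ is smooth into the bounded $C^1$ vector fields on $\R^3$. It vanishes at $\X^0$, so $\Theta_{\X}$ is a $C^1$ diffeomorphism of $\R^3$ for $\X$ near $\X^0$.

For $\abs\bw\le\epsilon$ we have $\Theta_{\X}(\bx)=\X(s)+R(s)\bw$, where $R$ is the reflection in the plane $(\be^0+\be)^\perp$. As $R\be^0=-\be$, the map $\Theta_{\X}$ takes each cross section of $\X^0$ onto the cross section of $\X$ with the same label $s$. The latter are therefore disjoint. The bound on the curvature is also an open condition, so $\mc O_2$ is open.

It follows as well that composition with $\Theta_{\X}$ identifies $\mc V(\X)$ with $\mc V(\X^0)$ and leaves $\Tr$ unchanged. After this change of variables, \eqref{eq:weak} is posed on a fixed space, and its coefficients are polynomials in $\det\nabla\Theta_{\X}$ and the entries of $(\nabla\Theta_{\X})^{-1}$. These depend smoothly on $\X$ in $L^\infty$. Hence $\mc S(\X)$ is smooth in $\X$, and by \eqref{eq:L_formula} so is $\Le(\X)$. \qed

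\subsection{Reparameterization}

\begin{proposition}[Commutators of the NtD map]\label{prop:L_comm}
For every $k\ge0$, the map $\Le:\mc O_{k+2}\to\Psi_k(-\half,\half)$ is smooth.
\end{proposition}

\begin{proof}
Let $\varphi$ be a smooth, orientation preserving diffeomorphism of $\T$. The curves $\X$ and $\X\circ\varphi$ have the same cross sections, and hence the same $\Omega$ and $\mc V$. Only the labels change: $\Tr\bw$ becomes $(\Tr\bw)\circ\varphi$. Since $\ip{\varphi_s\,\ff\circ\varphi,\bv\circ\varphi}=\ip{\ff,\bv}$, uniqueness in \eqref{eq:weak} gives
\[
\Le(\X\circ\varphi)\big[\varphi_s\,\ff\circ\varphi\big]=\big(\Le(\X)\ff\big)\circ\varphi\,.
\]
Take $\X\in\mc O_3$, $\ff$ smooth, and $\varphi(s)=s+\eta\,a(s)$ with $a$ smooth and real. Then $\eta\mapsto\X\circ\varphi$ is differentiable in $C^2$ at $\eta=0$, with derivative $a\X_s$. We differentiate the left side using Proposition \ref{prop:energy} and the right side in distributions, and obtain
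\[
\big(d\Le(\X)(a\X_s)\big)\ff+\Le(\X)\big[(a\ff)_s\big]=a\,\p_s\Le(\X)\ff\,.
\]
This is \eqref{eq:key}.

We now use induction on $k$, the case $k=0$ being Proposition \ref{prop:energy}. If the assertion holds for $k$, then the right side of \eqref{eq:key} is a smooth map $\mc O_{k+3}\to\Psi_k(-\half,\half)$, because $\X\mapsto a\X_s$ is bounded and linear from $C^{k+3}$ to $C^{k+2}$. Taking $a=1$, $\cos2\pi s$ and $\sin2\pi s$, we see that $[\p_s,\Le]$ and $[z\p_s,\Le]$ are smooth from $\mc O_{k+3}$ to $\Psi_k(-\half,\half)$. By \eqref{eq:graph}, this is the assertion for $k+1$.
\end{proof}

\section{The tension determination problem}\label{sec:TDP}

\subsection{Proof of Theorem \ref{thm:TDP}}
We first show that
\begin{equation}\label{eq:infsup}
\norm{\tau}_{1/2}\lesssim\norm{\mc D^*\tau}_{-1/2}\,.
\end{equation}
Write $\tau\X_s=\bm c+\bm y$, where $\bm c\in\R^3$ is constant and $\bm y$ has mean zero. Then $\norm{\bm y}_{1/2}\lesssim\norm{\mc D^*\tau}_{-1/2}$. The tangents of a closed regular curve are not all parallel, so $\bm c\mapsto\norm{\bm c\times\X_s}_0$ is a norm on $\R^3$. Since $\bm c\times\X_s=-\bm y\times\X_s$, we get $\abs{\bm c}\lesssim\norm{\bm y}_0$. Now \eqref{eq:infsup} follows from $\tau=\abs{\X_s}^{-2}\X_s\cdot(\bm c+\bm y)$.

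By \eqref{eq:coercive} and \eqref{eq:infsup}, the operator $\mc Q=\mc D\Le\mc D^*:H^{1/2}\to H^{-1/2}$ is coercive. It is therefore invertible by the Lax--Milgram lemma, and
\begin{equation}\label{eq:TP}
\mc T=-\mc Q^{-1}\mc D\Le\,,\qquad \mc P=\Le-\Le\mc D^*\mc Q^{-1}\mc D\Le\,.
\end{equation}
By Lemma \ref{lem:calculus}, $\mc D$ and $\mc D^*$ are bounded linear functions of $\X\in C^4$ with values in $\Psi_2(\half,-\half)$. Proposition \ref{prop:L_comm} and Lemma \ref{lem:calculus}(a),(b) then show that
\begin{equation}\label{eq:TP_smooth}
\mc T,\ \mc P:\mc O_4\to\Psi_2(-\half,\half)\quad\text{are smooth.}
\end{equation}
Proposition \ref{prop:holder} completes the proof. \qed

\subsection{Restoring coercivity}
The operator $\mc P$ is symmetric and satisfies $\mc D\mc P=0$. It is not coercive, since it annihilates the forces $\mc D^*\tau$. These forces are tangential to leading order, so we add a tangential term and define
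\begin{equation}\label{eq:K}
\mc K(\X)\ff=\mc P(\X)\ff+\X_s\,\Lambda^{-1}(\X_s\cdot\ff)\,.
\end{equation}
This operator is again symmetric. By \eqref{eq:TP_smooth} and Lemma \ref{lem:calculus}, the map $\mc K:\mc O_4\to\Psi_2(-\half,\half)$ is smooth.

\begin{lemma}[Coercivity of $\mc K$]\label{lem:garding}
If $\X\in\mc O_4$ and $\abs{\X_s}=1$, then $\norm{\ff}_{-1/2}^2\lesssim\ip{\ff,(\mc K+\Lambda^{-4})\ff}$ for real $\ff\in H^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\tau=\mc T\ff$ and $\bm r=\ff+\mc D^*\tau$. Then $\mc P\ff=\Le\bm r$ and $\mc D\Le\bm r=0$, so
\[
\delta^2:=\ip{\ff,(\mc K+\Lambda^{-4})\ff}=\ip{\bm r,\Le\bm r}+\norm{\X_s\cdot\ff}_{-1/2}^2+\norm{\ff}_{-2}^2\,.
\]
By \eqref{eq:coercive}, $\norm{\bm r}_{-1/2}\lesssim\delta$. Since $\abs{\X_s}=1$, we have $\tau_s=\X_s\cdot\ff-\X_s\cdot\bm r$. Hence $\norm{\tau-\bar\tau}_{1/2}\lesssim\delta$, where $\bar\tau$ is the mean of $\tau$. It follows that
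\[
\norm{\ff-\bar\tau\X_{ss}}_{-1/2}=\norm{\bm r-\mc D^*(\tau-\bar\tau)}_{-1/2}\lesssim\delta\,.
\]
Finally, $\abs{\bar\tau}\,\norm{\X_{ss}}_{-2}\le\norm{\ff}_{-2}+\norm{\ff-\bar\tau\X_{ss}}_{-2}\lesssim\delta$. As $\X_{ss}\not\equiv0$, we get $\abs{\bar\tau}\lesssim\delta$, and so $\norm{\ff}_{-1/2}\lesssim\delta$.
\end{proof}

\section{Evolution}\label{sec:evolution}

\subsection{Removing the constraint}
The iterates in a fixed point argument will not have unit speed. We measure the defect by $g=\frac12(\abs{\X_s}^2-1)$ and consider the unconstrained equation
\begin{equation}\label{eq:extended}
\X_t=-\mc P(\X)\X_{ssss}-\mc D^*\Lambda g\,,\qquad \X(\cdot,0)=\X^{\rm in}\,,
\end{equation}
for families of admissible curves in the Banach space
\[
\mc Y_T=C([0,T];h^{4,\alpha})\cap C^1([0,T];h^{1,\alpha})\,.
\]

\begin{lemma}[Equivalence]\label{lem:equiv}
If $\abs{\X^{\rm in}_s}=1$, then the solutions of \eqref{eq:evolution} are exactly the solutions of \eqref{eq:extended} in $\mc Y_T$. Their tension is $\tau=\mc T(\X)\X_{ssss}\in C([0,T];h^{1,\alpha})$.
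\end{lemma}

\begin{proof}
Let $\X$ solve \eqref{eq:evolution}. Then $\X_t\in L^1(0,T;H^{1/2})$, and differentiating $\abs{\X_s}^2=1$ in time gives $\mc D\X_t=0$ for almost every $t$. By Theorem \ref{thm:TDP}, $\tau=\mc T\X_{ssss}$ and $\X_t=-\mc P\X_{ssss}$, and both lie in $C([0,T];h^{1,\alpha})$. Since $g=0$, equation \eqref{eq:extended} holds.

Conversely, let $\X\in\mc Y_T$ solve \eqref{eq:extended}. Then $g\in C([0,T];H^3)\cap C^1([0,T];L^2)$. As $\mc D\mc P=0$, we have $g_t=\mc D\X_t=-\mc D\mc D^*\Lambda g$, and therefore
\[
\frac12\frac{d}{dt}\norm{g}_{1/2}^2=\ip{g_t,\Lambda g}=-\norm{\mc D^*\Lambda g}_0^2\le0\,.
\]
Since $g$ vanishes initially, $g\equiv0$. Thus \eqref{eq:evolution} holds with $\tau=\mc T\X_{ssss}$.
\end{proof}

The added term supplies the tangential part of \eqref{eq:K}. Indeed,
\[
-\mc D^*\Lambda g=\X_{ss}\,\Lambda g+\X_s\,\Lambda^{-1}(g_s-g_{sss})\,,\qquad
g_{sss}=\X_s\cdot\X_{ssss}+3\X_{ss}\cdot\X_{sss}\,.
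\]
Using $\Lambda^4\X=\X-2\X_{ss}+\X_{ssss}$, we may rewrite \eqref{eq:extended} as
\begin{equation}\label{eq:quasilinear}
\X_t+\mc K(\X)\Lambda^4\X=\mc F(\X)\,,
\end{equation}
where
\[
\mc F(\X)=\mc K(\X)[\X-2\X_{ss}]+\X_s\,\Lambda^{-1}\big(g_s-3\X_{ss}\cdot\X_{sss}\big)+\X_{ss}\,\Lambda g\,.
\]
For $\X\in C^4$, the arguments of $\mc K$ and $\Lambda^{-1}$ in this formula lie in $C^1\subset h^{0,\alpha}$. Moreover $g\in C^3\subset h^{2,\alpha}$, and $\X_s$, $\X_{ss}$ lie in the algebra $h^{1,\alpha}$. By Proposition \ref{prop:holder},
\begin{equation}\label{eq:KF}
\mc K:\mc O_4\to\mc B(h^{0,\alpha},h^{1,\alpha})\quad\text{and}\quad\mc F:\mc O_4\to h^{1,\alpha}\quad\text{are smooth.}
\end{equation}

\subsection{Linear estimates}
Let $\X^{\rm in}\in h^{4,\alpha}$ be admissible with unit speed, and set $\mc K_0=\mc K(\X^{\rm in})$ and $\mc A=\mc K_0\Lambda^4$.

\begin{lemma}[Resolvent bound]\label{lem:resolvent}
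Let $0<\beta<1$. For $\Re\lambda\ge1$, the operator $\lambda+\mc A:h^{4,\beta}\to h^{1,\beta}$ is an isomorphism, and $\lambda(\lambda+\mc A)^{-1}$ is bounded on $h^{1,\beta}$ uniformly in $\lambda$.
\end{lemma}

\begin{proof}
We have $\lambda+\mc A=(\mc K_0+\lambda\Lambda^{-4})\Lambda^4$. Since $\mc K_0$ is real and symmetric, Lemma \ref{lem:garding} shows that $\mc K_0+\lambda\Lambda^{-4}$ is coercive on complex $H^{-1/2}$, uniformly for $\Re\lambda\ge1$. By the Lax--Milgram lemma, $\lambda+\mc A:H^{7/2}\to H^{1/2}$ is an isomorphism, and
\begin{equation}\label{eq:res_sobolev}
\norm{\bv}_{7/2}+\abs\lambda\,\norm{\bv}_{1/2}\lesssim\norm{(\lambda+\mc A)\bv}_{1/2}
\end{equation}
uniformly in $\lambda$. Here the second term is estimated using the first and $\lambda\bv=(\lambda+\mc A)\bv-\mc A\bv$. As $\lambda+\mc A\in\Psi_2(\tfrac72,\half)$, Lemma \ref{lem:calculus}(b) and Proposition \ref{prop:holder} show that it is also an isomorphism of $h^{4,\beta}$ onto $h^{1,\beta}$.

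For the uniform bound, let $\Pi_\lambda=\lambda(\lambda+\Lambda^3)^{-1}$. Since $\abs{\lambda+\omega}\ge\max\{\abs\lambda,\omega\}$ for $\omega>0$, the symbol of $\Pi_\lambda$ satisfies the hypothesis of Lemma \ref{lem:calculus}(d) with $\mu=\nu$, uniformly in $\lambda$. Hence $\Pi_\lambda$ and
\[
U_\lambda:=(\lambda+\mc A)(\lambda+\Lambda^3)^{-1}=\Pi_\lambda+\mc K_0\Lambda(I-\Pi_\lambda)
\]
are uniformly bounded in $\Psi_2(\half,\half)$. By \eqref{eq:res_sobolev}, $U_\lambda^{-1}$ is uniformly bounded on $H^{1/2}$, and thus in $\Psi_2(\half,\half)$ by Lemma \ref{lem:calculus}(b). We conclude by applying Proposition \ref{prop:holder} to $\lambda(\lambda+\mc A)^{-1}=\Pi_\lambda U_\lambda^{-1}$.
\end{proof}

We combine this with the following general theorem on analytic semigroups; see also \cite[Proposition 2.1.11 and section 4.3]{Lunardi}.

\begin{theorem}[Da Prato--Grisvard \cite{DPG}]\label{thm:DPG}
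Let $E_1\subset E_0$ be a dense, continuous embedding of Banach spaces, and let $A\in\mc B(E_1,E_0)$. Suppose that for $\Re\lambda\ge1$ the operator $\lambda+A$ is invertible, with $\lambda(\lambda+A)^{-1}$ uniformly bounded on $E_0$. For $0<\vartheta<1$, let $E_\vartheta=(E_0,E_1)^0_{\vartheta,\infty}$ be the continuous interpolation space and $E_{1+\vartheta}=(1+A)^{-1}E_\vartheta$. Then for $0<T\le1$ and $f\in C([0,T];E_\vartheta)$, the problem $u_t+Au=f$, $u(0)=0$ has a unique solution in $C([0,T];E_{1+\vartheta})\cap C^1([0,T];E_\vartheta)$. The solution operator is bounded uniformly in $T$.
\end{theorem}

Take $E_0=h^{1,\alpha/2}$, $E_1=h^{4,\alpha/2}$ and $\vartheta=\alpha/6$. Continuous interpolation of little H\"older spaces gives $E_\vartheta=h^{1,\alpha}$; see \cite[Theorem 1.2.17]{Lunardi} and, for the periodic case, \cite{LeCrone}. Lemma \ref{lem:resolvent} with $\beta=\alpha/2$ verifies the hypothesis for $A=\mc A$, and with $\beta=\alpha$ it gives $E_{1+\vartheta}=h^{4,\alpha}$. Thus the solution operator
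\[
\mc U:C([0,T];h^{1,\alpha})\to\mc Y_T^0:=\{\Y\in\mc Y_T:\Y(0)=0\}
\]
of $\p_t+\mc A$ is bounded uniformly for $T\le1$. By uniqueness, it maps real functions to real functions.

\subsection{Contraction estimate and proof of Theorem \ref{thm:main}}
Writing $\X=\X^{\rm in}+\Y$, equation \eqref{eq:quasilinear} becomes the fixed point problem $\Y=\mc U\mc G(\Y)$ in $\mc Y_T^0$, where
\[
\mc G(\Y)=\big(\mc K_0-\mc K(\X)\big)\Lambda^4\X+\mc F(\X)-\mc A\X^{\rm in}\,.
\]
Every $\Y\in\mc Y_T^0$ satisfies $\norm{\Y(t)}_{C^{1,\alpha}}\le T\norm{\Y}_{\mc Y_T}$, so by interpolation
\begin{equation}\label{eq:small}
\norm{\Y(t)}_{C^4}\lesssim\norm{\Y(t)}_{C^{1,\alpha}}^{\alpha/3}\,\norm{\Y(t)}_{C^{4,\alpha}}^{1-\alpha/3}\lesssim T^{\alpha/3}\norm{\Y}_{\mc Y_T}\,.
\end{equation}

\emph{Existence.} By \eqref{eq:KF}, there is a $C^4$ ball about $\X^{\rm in}$, contained in $\mc O_4$, on which $\mc K$ and $\mc F$ are Lipschitz. Since $\mc G(0)$ is constant in time, there is $R_0>0$ with $\norm{\mc U\mc G(0)}_{\mc Y_T}\le R_0$ for all $T\le1$. Fix any $R\ge2R_0$, and let $\Y,\wt\Y$ lie in the closed ball of radius $R$ in $\mc Y_T^0$. For $T$ small, \eqref{eq:small} keeps the corresponding curves $\X,\wt\X$ in the above $C^4$ ball. We have
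\[
\mc G(\Y)-\mc G(\wt\Y)=\big(\mc K_0-\mc K(\X)\big)\Lambda^4(\Y-\wt\Y)+\big(\mc K(\wt\X)-\mc K(\X)\big)\Lambda^4\wt\X+\mc F(\X)-\mc F(\wt\X)\,.
\]
Applying \eqref{eq:small} to $\Y$ in the first term and to $\Y-\wt\Y$ in the others gives
\[
\norm{\mc U\mc G(\Y)-\mc U\mc G(\wt\Y)}_{\mc Y_T}\le c\,(1+R)\,T^{\alpha/3}\norm{\Y-\wt\Y}_{\mc Y_T}\,,
\]
with $c$ independent of $R$ and $T$. For all small $T$ the Lipschitz constant is at most $\frac12$. As $R\ge2R_0$, the map $\mc U\mc G$ then sends the ball of radius $R$ into itself and has exactly one fixed point there. By Lemma \ref{lem:equiv}, this is a solution of \eqref{eq:evolution} with the stated regularity.

\emph{Uniqueness.} By Lemma \ref{lem:equiv}, any two solutions of \eqref{eq:evolution} on $[0,T]$ lie in $\mc Y_T$ and solve \eqref{eq:quasilinear}. Let $[0,t_0]$ be the largest initial interval on which they agree, and suppose that $t_0<T$. Their common value at $t_0$ is admissible and has unit speed, so we may repeat the argument above from that time. Choose $R$ so large that the increments of both solutions lie in the ball. The solutions then agree slightly beyond $t_0$, which is a contradiction.

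\emph{The bounds \eqref{eq:Mm}.} Let $\X$ have unit speed and satisfy \eqref{eq:Mm}, and let $\epsilon<m^2/M$. Since $m<\abs{\X}_\star\le1$, the curvature is less than $1/\epsilon$. If $\bx=\X(s)+\bw$ lies in the cross section at $s$, then Taylor's theorem gives
\begin{align*}
\abs{\bx-\X(s')}^2&=\abs\bw^2+\abs{\X(s')-\X(s)}^2-2\bw\cdot\big(\X(s')-\X(s)\big)\\
&\ge\abs\bw^2+(m^2-\epsilon M)\abs{s-s'}^2\,.
\end{align*}
So $s$ is the unique minimizer of $s'\mapsto\abs{\bx-\X(s')}$. The cross sections are therefore disjoint, and $\X$ is admissible. Finally, $\abs{\cdot}_\star$ is Lipschitz with respect to the $C^1$ norm, so \eqref{eq:Mm} is an open condition in $h^{4,\alpha}$. If it holds for $\X^{\rm in}$, then it holds on $[0,T]$ after decreasing $T$. \qed

\end{document}
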